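\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\limN}{\mathrm{lim}_\IN}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\lW}{<_{\mathrm{W}}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\eqSW}{\equiv_{\mathrm{sW}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\leqtt}{\leq_{\mathrm{tt}}}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\zero}{\widehat{0}}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\title{On the Oracles Needed for\\ Computing G\"odel Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
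\maketitle

\begin{abstract}
Brattka proved that finding a program for a computable sequence, finding its least program, and bounding its least program are all Weihrauch equivalent to closed choice on the natural numbers, relative to the halting problem. We prove that this classification holds relative to an oracle if and only if the oracle is high. Its lower bounds hold for exactly the non-computable oracles. More generally, we compare the G\"odel problem and its three relatives with each other and with Brattka's benchmark problems, and for every reduction but one we determine exactly which oracles validate it. The exception is the reduction of finding a program to bounding the least program. An oracle below the halting problem validates this reduction if and only if it is high or computes a diagonally non-computable function. In particular, some low oracles do. The same criterion is false for arbitrary oracles.
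\end{abstract}

\section{Introduction}

Suppose that an unknown program has so far printed
\[0,0,0,0,0,\ldots\]
and that we want to write a program with the same output. There are two obstacles. The next number might be $1$, no matter how long we have watched. And a candidate program that has been correct so far might be slow, or might never print again. The first obstacle is topological, whereas the second one can be removed by an oracle. We ask how strong this oracle has to be.

Let $\varphi$ be any acceptable G\"odel numbering of the partial computable functions. Brattka~\cite{Bra23} introduced the following problems, whose inputs $p\in\IN^\IN$ are computable sequences:
\begin{align*}
\G(p)&:=\{i\in\IN:\varphi_i=p\}, & \K(p)&:=\min\G(p),\\
\G_\geq(p,m)&:=\G(p)\text{ for }m\geq\K(p), & \K_\geq(p)&:=\{m\in\IN:m\geq\K(p)\}.
\end{align*}
Here $\G$ is the \emph{G\"odel problem}, $\K$ is the \emph{Kolmogorov complexity}, and $\G_\geq$ is the \emph{bounded G\"odel problem}. His main classification compares them with closed choice $\C_\IN$ and the boundedness problem $\B$~\cite[Theorem~15, Proposition~18]{Bra23}. Superscripts indicate the oracle available to the reductions.

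\begin{theorem}[Brattka 2023]\label{thm:brattka}
$\B\eqSW^{\emptyset'}\K_\geq\eqW^{\emptyset'}\G\eqSW^{\emptyset'}\K\eqSW^{\emptyset'}\C_\IN$, and $\G_\geq$ is computable relative to $\emptyset'$.
\end{theorem}

He also showed that both statements fail without an oracle, so that $\emptyset'$ is optimal among $\emptyset,\emptyset',\emptyset'',\ldots$. We determine all oracles that can take its place. We call $A\subseteq\IN$ \emph{high} if $\emptyset''\leqT A'$.

\begin{theorem}[The optimal oracles]\label{thm:main}
For every $A\subseteq\IN$:
\begin{enumerate}
\item $\B\eqSW^A\K_\geq\eqW^A\G\eqSW^A\K\eqSW^A\C_\IN$ holds if and only if $A$ is high. Each of the three strong equivalences alone implies that $A$ is high.
\item Each of $\B\leqSW^A\K_\geq$, $\C_\IN\leqSW^A\G$ and $\C_\IN\leqSW^A\K$ holds if and only if $A$ is non-computable.
\item $\G_\geq$ is computable relative to $A$ if and only if $\emptyset'\leqT A$.
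\end{enumerate}
\end{theorem}

The remaining equivalence $\K_\geq\eqW^A\G$ is Brattka's formalization of a slogan of Hoyrup and Rojas~\cite{HR17}, according to which a program is worth no more than its output together with a bound on its size. This equivalence does not imply highness. We treat it as part of a relativization of the entire diagram in~\cite[Figure~4]{Bra23}, which contains the benchmark problems
\[\id,\quad\DIS,\quad\LPO,\quad\K_\IN,\quad\LPO^*,\quad\C_\IN,\quad\K_\IN',\quad\C_\IN'.\]
We call $A$ \emph{DNC} if it computes a total function $h$ with $h(n)\neq\varphi_n(n)$ whenever $\varphi_n(n)$ is defined. \emph{Bracketing} is a stronger property, introduced in Definition~\ref{def:bracket}.

\begin{theorem}[The relativized diagram]\label{thm:table}
For each row of the following table and all $f,g$ listed in it, $f\leqW^A g$ is equivalent to the stated condition.
\begin{center}\upshape
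\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
 & $f$ & $g$ & condition on $A$\\\hline
1 & $\DIS,\LPO$ & $\K_\geq,\G$ & non-computable\\
2 & $\K_\IN,\LPO^*,\C_\IN$ & $\K_\geq,\G,\K$ & non-computable\\
3 & $\G_\geq$ & $\K_\geq$ & non-computable\\
4 & $\K_\geq,\G,\K$ & $\C_\IN,\K_\IN'$ & high\\
5 & $\K$ & $\K_\geq,\G$ & high\\
6 & $\G_\geq$ & $\id,\DIS,\LPO$ & $\emptyset'\leqT A$\\
7 & $\G_\geq$ & $\K_\IN$ & bracketing (for $A\leqtt\emptyset'$: DNC)\\
8 & $\G$ & $\K_\geq$ & for $A\leqT\emptyset'$: high or DNC\\\hline
\end{tabular}
\end{center}
Every other reduction among $\G_\geq,\K_\geq,\G,\K$, or between one of them and a benchmark problem, holds for all oracles or for none.
\end{theorem}

Rows 1--7 cover all oracles. In row~8 the condition is necessary for all oracles, but we show that it is not sufficient in general.

The closest earlier results, besides~\cite{Bra23}, come from learning theory. Adleman and Blum~\cite{AB91} proved that exactly the high oracles can learn all computable sequences in the limit. Row~4 is essentially a translation of their theorem. Fortnow et al.~\cite{FGJ94} found a low oracle that learns all computable sequences in the weaker, behaviourally correct sense. This property is a consequence of the reduction in row~8. Row~5 rests on a version, for arbitrary oracles, of a theorem of Hoyrup and Rojas~\cite{HR17}. In a different direction, Uftring~\cite{Uft26} recently answered a question from~\cite{Bra23} by proving that $\G$ is not closed under compositional product. We do not use his result.

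Section~\ref{sec:prelim} collects definitions and known facts. Rows 1--3 are proved in Section~\ref{sec:lower}, rows 4--5 in Section~\ref{sec:upper}, rows 6--7 in Section~\ref{sec:bounded}, and row~8 in Section~\ref{sec:slogan}. Theorem~\ref{thm:main} is obtained along the way.

\section{Weihrauch complexity and oracles}\label{sec:prelim}

A \emph{problem} is a partial multivalued map on $\IN^\IN$. Numbers and tuples are coded in the usual way. We refer to~\cite{BGP21} for background.

\begin{definition}[Relativized reducibility]
We write $f\leqW^A g$ if there are partial $A$-computable $F,H$ such that for all $x\in\mathrm{dom}(f)$ we have $F(x)\in\mathrm{dom}(g)$ and $H(x,y)\in f(x)$ for all $y\in g(F(x))$. We write $f\leqSW^A g$ if $H$ can be chosen to depend on $y$ only. For computable $A$ we omit the superscript.
\end{definition}

The numbering $\varphi$ is never relativized. Thus an $A$-computable reduction to $\G$, $\K$ or $\K_\geq$ has to produce sequences that are computable without $A$. We identify $F$ and $H$ with fixed machines, which can also be run on illegal inputs and which read at most $s$ input symbols in $s$ steps.

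We write $p|_n$ for the prefix of $p$ of length $n$, $\zero$ for the zero sequence, $W_i$ for the domain of $\varphi_i$, and $\varphi_{i,s},W_{i,s}$ for the approximations after $s$ steps. For a word $\sigma$, the c.e.\ relation $\sigma\prefix\varphi_i$ means that $\varphi_i(x)$ is defined and equal to $\sigma(x)$ for all $x<|\sigma|$. Let $t(j)\in\IN\cup\{\infty\}$ be the running time of $\varphi_j(j)$, so that $\emptyset'=\{j:t(j)<\infty\}$. Sets are identified with their characteristic functions. Our pairing function satisfies $\langle i,j\rangle\geq i,j$.

An instance of $\C_\IN$ enumerates, possibly with pauses, a proper subset of $\IN$ of \emph{forbidden} numbers. A solution is a number that is never forbidden. An instance of \emph{compact choice} $\K_\IN$ also supplies a bound $N$ such that some $y\leq N$ is never forbidden, and asks for such a $y$. The problem $\limN$ asks for the limit of a convergent sequence in $\IN$. The problems $\B$ and $\BWT_\IN$ ask for an upper bound and a cluster point, respectively, of a bounded sequence. The problem $\LPO$ decides whether $p=\zero$, and $\LPO^*$ does so for any finite number of sequences. For the discontinuity problem $\DIS$ and the jumps $\K_\IN',\C_\IN'$ we only need the following relations.

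\begin{fact}[Known reductions~\cite{Bra23,BGP21}]\label{fact:known}
\begin{enumerate}
\item $\id\lW\DIS\leqW\LPO\leqW\LPO^*\lW\C_\IN\lW\K_\IN'\leqW\C_\IN'$, and the three strict reductions stay strict relative to every oracle. Moreover, $\DIS\leqW\K_\IN\leqW\LPO^*$.
\item $\C_\IN\eqSW\limN\eqW\B$ and $\K_\IN'\eqSW\BWT_\IN$.
\item $\id\leqW\G_\geq\leqSW\G$ and $\id\leqW\K_\geq\leqSW\G\leqSW\K\leqW\C_\IN'$.
\item $\G_\geq\leqW\LPO^*$ and $\LPO\leqW\K$.
\item $\DIS\not\leqW\G$ and $\G_\geq\not\leqW\K_\geq$.
\end{enumerate}
\end{fact}

This already gives the last sentence of Theorem~\ref{thm:table}. Each reduction that is missing from the table either follows from (1)--(4), or fails relative to $A\oplus\emptyset'$ for every $A$, by (1) and Theorem~\ref{thm:brattka}.

We use the following results from computability theory.

\begin{fact}[Oracles]\label{fact:oracles}
\begin{enumerate}
\item \textup{(Adleman and Blum~\cite{AB91})} $A$ is high if and only if there is an $A$-computable $M:\IN^*\to\IN$ such that for every computable $p$ the sequence $(M(p|_s))_s$ converges to a G\"odel number of $p$.
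\item \textup{(Rupprecht~\cite{Rup10}, see~\cite{BBNN15})} $A$ is high or DNC if and only if the computable points of $2^\IN$ are covered by a uniformly $\Pi^0_1(A)$ sequence of nowhere dense classes.
\item \textup{(Ku\v{c}era~\cite{Kuc86})} Every DNC set $D\leqT\emptyset'$ computes a non-computable c.e.\ set.
\item \textup{(See~\cite{Nie09})} Almost every set is DNC. There is a low DNC set $D\leqtt\emptyset'$, and there is a DNC set of hyperimmune-free degree. Every c.e.\ DNC set computes $\emptyset'$.
\end{enumerate}
\end{fact}

Recall that $A$ has hyperimmune-free degree if every total $A$-computable function has a computable upper bound. Recall also that $D\leqtt\emptyset'$ holds if and only if $D$ has a computable approximation whose number of changes at each argument is computably bounded.

\section{Lower bounds and non-computable oracles}\label{sec:lower}

In~\cite{Bra23} the halting problem is used to find random numbers, which force a sequence to have large complexity. Instead, we write a further bit of the oracle whenever a small program has caught up with us. The final decoding step, which evaluates a program on its own index, is the one from~\cite{Bra23}.

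\begin{proposition}[Lower bounds]\label{prop:lower}
If $A$ is non-computable, then $\B\leqSW^A\K_\geq$ and $\C_\IN\leqSW^A\G$.
\end{proposition}
\begin{proof}
Let $q\in\IN^\IN$ be convergent and put
\[m_s:=\max\bigl(\{q(x):x\leq s\}\cup\{x:0<x\leq s,\ q(x)\neq q(x-1)\}\bigr).\]
This sequence is non-decreasing and has a finite limit $m$. From $q$ and $A$ we compute $p(s):=\langle q(s),a_s\rangle$ in stages. We maintain a prefix $\sigma$ of $p$, which is initially empty. Stage $s$ is \emph{active} if $\sigma\prefix\varphi_{i,s}$ for some $i\leq m_s$. If $s$ is active and there have been $n$ earlier active stages, we set $a_s:=1+A(n)$ and replace $\sigma$ by $p|_{s+1}$. Otherwise we set $a_s:=0$.

Suppose that infinitely many stages are active. Then a single $\varphi_i$ with $i\leq m$ extends arbitrarily long prefixes of $p$, so $p$ is computable. But the non-zero $a_s$ spell out $A$, a contradiction. Hence only finitely many stages are active, and $p$ is eventually constant and thus computable. No $\varphi_i$ with $i\leq m$ extends the final $\sigma$, since this would cause another active stage. Therefore $\K(p)>m$.

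Every $i\in\G(p)$ exceeds $m$, so the first component of $\varphi_i(i)$ is $q(i)=\lim q$. This proves $\limN\leqSW^A\G$. Every element of $\K_\geq(p)$ is an upper bound of $q$. Applying the construction to the running maximum of a bounded sequence, we obtain $\B\leqSW^A\K_\geq$.
\qed
\end{proof}

Without an oracle, even the least G\"odel number does not solve compact choice, although it solves $\LPO$.

\begin{proposition}[Compact choice and Kolmogorov complexity]\label{prop:KN}
$\K_\IN\not\leqW\K$.
\end{proposition}
\begin{proof}
Suppose that $F,H$ witness a reduction. Uniformly in $i$ we compute an instance $q_i$ of $\K_\IN$ with bound $i+1$. While writing $q_i$, we run $H(q_i,e)$ for all $e\leq i$ on the part written so far. We forbid each output $y\leq i+1$ that appears, and otherwise we write pauses. At most $i+1$ of the $i+2$ candidates are forbidden, so $q_i$ is a legal instance. Thus $F(q_i)$ is total and computable uniformly in $i$. By the recursion theorem there is an $i$ with $\varphi_i=F(q_i)$. Then $e:=\K(F(q_i))\leq i$, and the alleged solution $H(q_i,e)$ is forbidden.
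\qed
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:KN}, together with Fact~\ref{fact:known}, prove Theorem~\ref{thm:main}(2) and rows 1--3 of Theorem~\ref{thm:table}.

\section{Upper bounds and high oracles}\label{sec:upper}

We first translate the theorem of Adleman and Blum. The step from a bound to a program is Wiehagen's amalgamation technique, as used in~\cite{FW79,Bra23}.

\begin{proposition}[Upper bounds]\label{prop:upper}
If $A$ is high, then $\K\leqSW^A\C_\IN$ and $\K_\geq\leqSW^A\B$. Conversely, if $\K_\geq\leqW^A\K_\IN'$, then $A$ is high.
\end{proposition}
\begin{proof}
Given $p$, call $i$ \emph{consistent at stage $s$} if there is no $x<s$ such that $\varphi_{i,s}(x)$ is defined and different from $p(x)$.

If $A$ is high, the limit lemma yields an $A$-computable approximation $(T_s)_s$ of $\{i:\varphi_i\text{ total}\}$. Let $q(s)$ be the least $i\leq s$ that belongs to $T_s$ and is consistent at stage $s$, or $0$ if there is none. For computable $p$, the sequence $q$ converges to $\K(p)$. This gives both reductions.

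Now let $F,H$ witness $\K_\geq\leqW^A\BWT_\IN$. Given $p$, we run $H(p,y)$ for every $y$ that appears in $F(p)$. Let $b_s$ be the largest output seen within $s$ steps, or $0$ if there is none. For computable $p$ only finitely many $y$ appear, and one of them is a cluster point. Hence $b_s$ converges to some $b\geq\K(p)$. The sets
\[S_s:=\{i\leq b_s:i\text{ is consistent at stage }s\}\]
are eventually equal to $\{i\leq b:\varphi_i\text{ is a restriction of }p\}$. Let $M(p|_s)$ be a program, depending only on $S_s$, that on input $x$ returns the first value $\varphi_i(x)$ with $i\in S_s$ that it finds. Then $M(p|_s)$ converges to a G\"odel number of $p$. By Fact~\ref{fact:oracles}(1), $A$ is high.
\qed
\end{proof}

This does not yet cover $\K\leqW^A\G$, since a reduction might exploit the text of the program that it receives. We show that for single-valued problems it cannot profit from doing so. Without an oracle, the first implication below is essentially due to Hoyrup and Rojas~\cite{HR17}. Switching between programs at a halting time is a classical device from the proof of the Kreisel--Lacombe--Shoenfield theorem.

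\begin{theorem}[Single-valued problems]\label{thm:single}
Let $f:\subseteq\IN^\IN\to\IN$ be single-valued, with only computable points in its domain. For every oracle $A$,
\[f\leqW^A\G\ \Longrightarrow\ f\leqW^A\K_\geq\ \Longrightarrow\ f\leqW^A\C_\IN.\]
\end{theorem}
\begin{proof}
If $\emptyset'\leqT A$, the first implication follows from Theorem~\ref{thm:brattka}. So let $\emptyset'\not\leqT A$, and let $F,H$ witness $f\leqW^A\G$. There is a computable function $e$ with
\[\varphi_{e(j,a,c)}(x)=\begin{cases}\varphi_a(x)&\text{if }x<t(j),\\ \varphi_c(x)&\text{otherwise.}\end{cases}\]
Given $p\in\mathrm{dom}(f)$, put $r:=F(p)$ and let $b\geq\K(r)$. With the help of $A$ we search for $j\in\emptyset'$ and $a,v\in\IN$ such that
\[r|_{t(j)}\prefix\varphi_a\quad\text{and}\quad H(p,e(j,a,c))=v\text{ for all }c\leq b.\]
If such a triple is found, then $v=f(p)$, because $e(j,a,c)$ is a G\"odel number of $r$ for $c=\K(r)$.

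To see that the search succeeds, fix $a\in\G(r)$. Since $p$ is computable, the set
\[Z:=\{j:H(p,e(j,a,c))=f(p)\text{ for all }c\leq b\}\]
is c.e.\ relative to $A$. It contains every $j\notin\emptyset'$, as $\varphi_{e(j,a,c)}=r$ for such $j$. The complement of $\emptyset'$ is not c.e.\ relative to $A$, so $Z$ also contains some $j\in\emptyset'$. Then $(j,a,f(p))$ is a triple as required. This proves $f\leqW^A\K_\geq$.

For the second implication, let $F,H$ witness $f\leqW^A\K_\geq$. Then $H(p,b)=f(p)$ for almost all $b$. At stage $s$ we output $H(p,b)$ for the largest $b\leq s$ for which this computation halts within $s$ steps, or $0$ if there is none. These outputs converge to $f(p)$.
\qed
\end{proof}

\begin{corollary}[G\"odel numbers and least G\"odel numbers]\label{cor:KG}
If $\K\leqW^A\G$, then $A$ is high.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:single} gives $\K_\geq\leqW\K\leqW^A\C_\IN\leqW\K_\IN'$, so Proposition~\ref{prop:upper} applies.
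\qed
\end{proof}

High oracles are non-computable. For high $A$, Propositions~\ref{prop:lower} and~\ref{prop:upper} therefore give
\[\B\leqSW^A\K_\geq\leqSW^A\B\quad\text{and}\quad\C_\IN\leqSW^A\G\leqSW\K\leqSW^A\C_\IN.\]
Together with $\B\eqW\C_\IN$, the converse in Proposition~\ref{prop:upper} and Corollary~\ref{cor:KG}, this proves Theorem~\ref{thm:main}(1) and rows 4--5 of Theorem~\ref{thm:table}.

There is a minimal pair of high c.e.\ degrees~\cite{Lac66}. So the equivalences of Theorem~\ref{thm:brattka} hold for some oracles strictly below $\emptyset'$, and there is no least Turing degree for which they hold.

\section{The bounded G\"odel problem}\label{sec:bounded}

For the computability of $\G_\geq$ the halting problem is indispensable. This remains so if we may use any problem with a fixed finite number of answers.

\begin{theorem}[Finitely many answers]\label{thm:finite}
Let $g$ be a problem all of whose solutions belong to a fixed finite subset of $\IN$. If $\G_\geq\leqW^A g$, then $\emptyset'\leqT A$.
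\end{theorem}
\begin{proof}
Let $F,H$ witness the reduction, let $g$ have $k$ possible answers, and suppose that $\emptyset'\not\leqT A$. Let $E(\sigma,m)$ be the set of outputs that $H((p,m),y)$ produces within $|\sigma|$ steps for $p$ extending $\sigma$, where $y$ ranges over the $k$ answers. This set is $A$-computable from $(\sigma,m)$, grows with $\sigma$, and has at most $k$ elements. If $\K(p)\leq m$, then $E(p|_s,m)$ contains a G\"odel number of $p$ for large $s$.

For $J=(j_0,\ldots,j_k)$ and $a_0,\ldots,a_k\leq k$, consider the sequence
\[0^{t(j_0)}a_0\,0^{t(j_1)}a_1\cdots0^{t(j_k)}a_k\,\zero,\]
where an infinite block of zeros is never left. It is computable uniformly in its parameters. Hence there is a computable $m(J)$ that bounds its Kolmogorov complexity for all $a_0,\ldots,a_k\leq k$.

We prove the following claim by induction on $l\leq k+1$. For all $j_l,\ldots,j_k$ there are $j_0,\ldots,j_{l-1}\in\emptyset'$, $a_0,\ldots,a_{l-1}\leq k$ and $s$ such that
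\[|E(\sigma0^s,m(J))|\geq l,\quad\text{where }\sigma=0^{t(j_0)}a_0\cdots0^{t(j_{l-1})}a_{l-1}.\]
The case $l=k+1$ is the desired contradiction, and the case $l=0$ is trivial.

Assume the claim for some $l\leq k$, and fix $j_{l+1},\ldots,j_k$. For each value $j$ of $j_l$ we can find witnesses by an $A$-computable search. Let $s(j)$ be the resulting value of $s$. Since $s$ is total and $\emptyset'\not\leqT A$, there is a $j\in\emptyset'$ with $t(j)\geq s(j)$. Take $j_l:=j$ with its witnesses, and put $\tau:=\sigma0^{t(j)}$. Then
\[l\leq|E(\tau,m(J))|\leq k.\]
So one of the $k+1$ sequences $\tau a\zero$ with $a\leq k$ has no G\"odel number in $E(\tau,m(J))$. Its complexity is at most $m(J)$, as we see by choosing $a_l:=a$ and $a_{l+1}=\dots=a_k=0$. Hence $|E(\tau a0^s,m(J))|\geq l+1$ for large $s$.
\qed
\end{proof}

Taking $g=\LPO$ and using Theorem~\ref{thm:brattka}, we obtain Theorem~\ref{thm:main}(3) and row~6 of Theorem~\ref{thm:table}. We also see that the upper bound $\G_\geq\leqW\LPO^*$ cannot be improved to any finite power of $\LPO$.

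For $\K_\IN$ the number of answers is finite but depends on the input, and weaker oracles suffice.

\begin{definition}[Bracketing]\label{def:bracket}
An \emph{$A$-bracket} is given by a number $w$ and an oracle program. Its endpoints $z,d\in\IN\cup\{\infty\}$ are $z:=|W_w|$ and the running time $d$ of the program with oracle $A$. We require that $d$ is finite whenever $z$ is finite. The bracket \emph{contains} the $x\in\IN$ with $z\leq x\leq d$.

We call $A$ \emph{bracketing} if it computes, from each $n$, a finite list of $A$-brackets such that one of them contains $\varphi_n(n)$ whenever this value is defined.
\end{definition}

Note that $z>x$ is a c.e.\ condition without any oracle, while $x\leq d$ is decidable relative to $A$.

We call $x$ the \emph{splitting point} of $i$ and $j$ if $\varphi_i$ and $\varphi_j$ are defined on $\{0,\ldots,x\}$, agree below $x$, and differ at $x$. This is a partial computable function of $(i,j)$. Let $V_m$ be the set of splitting points of pairs $i,j\leq m$. The sets $V_m$ are uniformly c.e., and $|V_m|\leq(m+1)^2$.

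\begin{theorem}[Compact choice]\label{thm:bracket}
$\G_\geq\leqW^A\K_\IN$ if and only if $A$ is bracketing.
\end{theorem}
\begin{proof}
Let $F,H$ witness the reduction. Given $n$, we compute an $m\geq\K(\zero)$ that also bounds a G\"odel number of $0^{\varphi_n(n)}1\zero$ in case $\varphi_n(n)$ is defined. We run $F(\zero,m)$ to obtain a bound $N$, and we wait until for every $y\leq N$ either $y$ has been forbidden or $e_y:=H((\zero,m),y)$ has appeared. Let $Y$ be the set of $y\leq N$ not yet forbidden, and let $u$ bound the length of the prefix of $\zero$ read so far.

Our list has one bracket that contains $\{0,\ldots,u\}$, and one bracket for each $y\in Y$. The latter has left endpoint
\[z_y:=|\{x:0^{x+1}\prefix\varphi_{e_y}\}|.\]
Its program simulates $F(\zero,m)$ step by step until $y$ is forbidden, and has running time $d_y$. If $z_y$ is finite, then $\varphi_{e_y}\neq\zero$, so $y$ is eventually forbidden and $d_y$ is finite.

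Suppose that $x=\varphi_n(n)>u$ and put $p:=0^x1\zero$. Let $y$ solve the instance $F(p,m)$. As $0^u\prefix p$, we have $y\in Y$ and $\varphi_{e_y}=p$. Thus $z_y=x$. Moreover $d_y>x$, since otherwise $y$ would be forbidden on the basis of $0^x\prefix p$. So $A$ is bracketing.

Conversely, let $A$ be bracketing and let $\K(p)\leq m$. For each pair $i,j\leq m$ we compute an $n$ such that $\varphi_n(n)$ is their splitting point, if there is one. Joining the corresponding lists gives brackets with endpoints $z_l,d_l$, indexed by a finite set $L$, that cover $V_m$. For $I\subseteq L$ put $d_I:=\max_{l\in I}d_l$, with $d_\emptyset:=0$. For $e\leq m$ we call $(I,e)$
\begin{itemize}
\item \emph{good} if $d_I<\infty$ and $p|_{d_I+1}\prefix\varphi_e$,
\item \emph{bad} if $\varphi_e(x)$ is defined and different from $p(x)$ for some $x\leq d_I$.
\end{itemize}
These conditions exclude each other, and both are uniformly c.e.\ relative to $A$ and $p$. There are only finitely many pairs. Hence one application of $\K_\IN$ yields a set $S$ of pairs that contains all good pairs and no bad pair: we forbid a candidate set as soon as it is seen to violate this requirement.

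From $S$ and the c.e.\ indices defining the $z_l$ we build the following program, which uses no oracle. Having produced a word $\tau$ of length $x$, it searches for $(I,e)\in S$ such that
\[z_l>x\text{ for all }l\in L\setminus I,\qquad\tau\prefix\varphi_e,\qquad\varphi_e(x)\text{ is defined},\]
and it appends $\varphi_e(x)$.

Assume inductively that $\tau=p|_x$. The search succeeds, because the pair $(\{l:z_l<\infty\},\K(p))$ is good and meets the three conditions. Suppose that the pair $(I,e)$ that is found has $\varphi_e(x)\neq p(x)$. Then $x$ is the splitting point of $e$ and $\K(p)$, so $z_l\leq x\leq d_l$ for some $l$. This forces $l\in I$ and hence $x\leq d_I$. Thus $(I,e)$ is bad, a contradiction. So the program computes $p$.
\qed
\end{proof}

To find weak bracketing oracles we use the method by which Ku\v{c}era~\cite{Kuc86} forces the approximation of a DNC set to be wrong at chosen stages. The first step of the proof is standard; compare~\cite{KMS11}.

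\begin{lemma}[Forcing wrong approximations]\label{lem:kucera}
Let $D$ be a DNC set with a computable approximation $(D_x)_x$, and put $\delta_x:=D_x|_x$. Let $(U_k)_k$ be uniformly c.e.\ with $|U_k|\leq(k+1)^2$. Then $D$ computes a sequence of words $\alpha_k\prefix D$ such that $\alpha_k\not\prefix\delta_x$ for all $k$ and all $x\in U_k$.
\end{lemma}
\begin{proof}
There is a functional $\Phi$ such that $\Phi^D$ is total and $\Phi^D(e,k)\notin W_e$ whenever $|W_e|\leq(k+1)^2$. Indeed, regard numbers as tuples of length $(k+1)^2$. Using a diagonally non-computable function, choose the $l$-th entry of $\Phi^D(e,k)$ different from the $l$-th entry of the $l$-th element enumerated into $W_e$, if that element exists.

By the recursion theorem with parameters there is a computable $e$ such that $W_{e(k)}$ consists of those values $\Phi^{\delta_x}(e(k),k)$ with $x\in U_k$ that are obtained within $x$ steps. Then $|W_{e(k)}|\leq(k+1)^2$. Put $\alpha_k:=D|_u$, where $u$ exceeds the time and the use of $\Phi^D(e(k),k)$. If $x\in U_k$ and $\alpha_k\prefix\delta_x$, then $x\geq u$ and hence $\Phi^D(e(k),k)\in W_{e(k)}$, which is impossible.
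\qed
\end{proof}

\begin{proposition}[Bracketing and diagonal non-computability]\label{prop:bracket}
Every DNC set $A\leqtt\emptyset'$ is bracketing. Every bracketing set is DNC and is not of hyperimmune-free degree.
\end{proposition}
\begin{proof}
Let $A\leqtt\emptyset'$ be DNC. Take an approximation that changes at most $c(y)$ times at $y$, with $c$ computable. Apply Lemma~\ref{lem:kucera} with $U_n:=\{\varphi_n(n)\}$, which is empty if the value is undefined. The set $J_n:=\{x:\alpha_n\not\prefix\delta_x\}$ is finite, includes $U_n$, and is decidable uniformly in the word $\alpha_n$. It consists of at most
\[N:=1+\sum_{y<|\alpha_n|}c(y)\]
maximal intervals. For $l=1,\ldots,N$ we list the following bracket. Its c.e.\ set consists of all $x$ such that fewer than $l$ of these intervals begin at or before $x$. Its program searches for the right endpoint of the $l$-th interval, takes at least that many steps, and halts. If the $l$-th interval exists, the bracket has finite endpoints and contains it. Otherwise its left endpoint is $\infty$. So $A$ is bracketing.

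Now let $A$ be any bracketing set. Given $n$, search for an $x$ such that each bracket in the $n$-th list has $z>x$ or $d<x$. All large $x$ qualify, and any such $x$ differs from $\varphi_n(n)$. So $A$ is DNC.

Finally, $A$ computes from $n,x$ a number $u(n,x)>x$ such that each bracket in the $n$-th list has $w\leq u(n,x)$ and satisfies
\[|W_{w,u(n,x)}|>x\quad\text{or}\quad d<u(n,x).\]
Larger values of $u$ work too. So if $A$ had hyperimmune-free degree, we could take $u$ computable. Given $n$, put $x_0:=0$ and $x_{r+1}:=u(n,x_r)$. For $w\leq x_1$ let $r(w)$ be the least $r\leq x_1+1$ with $|W_{w,x_{r+1}}|\leq x_r$, if there is one. By counting, we can compute an $r\leq x_1+1$ that differs from all $r(w)$. For a listed bracket, either $r(w)<r$ and then $d<x_{r(w)+1}\leq x_r$, or else $z>x_r$. Thus $x_r\neq\varphi_n(n)$. This gives a computable diagonally non-computable function, which is absurd.
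\qed
\end{proof}

This completes row~7 of Theorem~\ref{thm:table}. By Fact~\ref{fact:oracles}(4), bracketing is in general strictly stronger than being DNC.

\section{G\"odel numbers versus upper bounds}\label{sec:slogan}

It remains to study $\G\leqW^A\K_\geq$. If $F,H$ witness this reduction, then
\begin{equation}\label{eq:BC}
\text{for every computable }p,\quad H(p,b)\in\G(p)\text{ for almost all }b.
\end{equation}
This is a form of behaviourally correct learning. It yields two necessary conditions, by standard category and majority arguments.

\begin{proposition}[Necessary conditions]\label{prop:necessary}
If $\G\leqW^A\K_\geq$, then $A$ is high or DNC. Moreover, the class of all $A$ with $\G\leqW^A\K_\geq$ has measure zero.
\end{proposition}
\begin{proof}
Say that a binary word $\tau$ \emph{refutes} $b$ if $H(\tau,b)$ halts without reading beyond $\tau$, with an output $e$ such that $\varphi_e(x)$ is defined and different from $\tau(x)$ for some $x<|\tau|$. This relation is c.e.\ relative to $A$. So the classes
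\[N_n:=\{p\in2^\IN:\text{no prefix of }p\text{ refutes any }b\geq n\}\]
are uniformly $\Pi^0_1(A)$. By (\ref{eq:BC}) they cover the computable points. Given $\sigma$ and $n$, choose $b\geq n$ with $H(\sigma\zero,b)\in\G(\sigma\zero)$. Then $\sigma0^s1$ refutes $b$ for large $s$. Hence $N_n$ is nowhere dense, and Fact~\ref{fact:oracles}(2) gives the first statement.

If the second statement fails, then a single machine $H$ satisfies (\ref{eq:BC}) for a Borel set of oracles of positive measure. By the Lebesgue density theorem we can build a finite prefix of the oracle into $H$ and assume that this measure exceeds $\frac12$. Then for every computable $p$ and almost all $b$,
\begin{equation}\label{eq:majority}
\mu\{A:H^A(p,b)\in\G(p)\}>\tfrac12.
\end{equation}
Applying this to $\sigma\zero$, we see that for all $\sigma,n$ there are $b\geq n$ and $s$ such that $\sigma0^s1$ refutes $b$ relative to a set of oracles of measure greater than $\frac12$. This property of $(\sigma,s,b)$ is c.e., so we can find $b$ and $s$ computably. Iterating for $n=0,1,2,\ldots$ produces a computable $p$ that violates (\ref{eq:majority}) for infinitely many $b$, a contradiction.
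\qed
\end{proof}

For a converse we need more than a learner with property (\ref{eq:BC}). We also need a computable sequence whose complexity exceeds the point from which the learner is right. This point is described by a $\Pi^0_2$ condition, so there may be infinitely many false attempts to raise the complexity. With the method of Proposition~\ref{prop:lower}, these attempts together could make the sequence non-computable. The next lemma, proved by permitting, provides attempts that leave only a computable trace when they are abandoned in computable time.

\begin{lemma}[Diagonalization with computable traces]\label{lem:trace}
Every non-computable c.e.\ set $C$ computes a set $X$ with the following properties.
\begin{enumerate}
\item Each column $\{x:\langle b,x\rangle\in X\}$ is finite.
\item For all $e\leq b$ there is an $x$ such that $\varphi_e\langle b,x\rangle$ is undefined or different from $X\langle b,x\rangle$.
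\item For every total computable $g$, the set $\{\langle b,x\rangle\in X:x\leq g(b)\}$ is computable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r(b,s)$ be the largest defined value $\varphi_{k,s}(b)$ with $k\leq b$, or $0$ if there is none. It increases to a finite limit $r(b)$. At stage $s$ we consider each pair $(e,b)$ with $e\leq b\leq s$ that has not yet acted. Suppose that there is an $x\leq s$ with
\[x>r(b,s),\qquad x\equiv e\pmod{b+1},\qquad\varphi_{e,s}\langle b,x\rangle=0,\]
such that some number $\leq x$ enters $C$ at stage $s$. Then the pair \emph{acts} by enumerating $\langle b,x\rangle$ into $X$ for the least such $x$.

The element $\langle b,x\rangle$ cannot enter $X$ after $C|_{x+1}$ has settled, so $X\leqT C$. Each pair acts at most once, which gives (1).

If $(e,b)$ acts, then (2) holds for it. Suppose that it never acts and that (2) fails for it. Then $\varphi_e\langle b,x\rangle=0$ for all $x\equiv e\pmod{b+1}$. Given $y$, choose such an $x>\max(y,r(b))$ and find $s\geq\max(b,x)$ with $\varphi_{e,s}\langle b,x\rangle=0$. Then $y$ does not enter $C$ at any stage $\geq s$, since otherwise the pair would act. So $C$ is computable, a contradiction.

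For (3), let $g=\varphi_k$. If $b\geq k$ and $x\leq g(b)$, then $\langle b,x\rangle$ can enter $X$ only before $\varphi_k(b)$ converges. The columns $b<k$ contribute a finite set.
\qed
\end{proof}

\begin{lemma}[Bounding a $\Pi^0_2$ witness]\label{lem:witness}
Let $C$ be a non-computable c.e.\ set and let $P\subseteq\IN^\IN\times\IN$ be $\Pi^0_2$. There is a $C$-computable map $p\mapsto Y_p$ such that, whenever $p$ is computable and $c_0:=\min\{c:P(p,c)\}$ exists, the set $Y_p$ is computable and $\K(Y_p)>c_0$.
\end{lemma}
\begin{proof}
The condition $(\exists c<j)\,P(p,c)$ is $\Pi^0_2$. Hence there are sets $T_j$, decidable uniformly in $p$ and $j$, such that $T_j$ is infinite if and only if this condition holds. We can assume $0\in T_j$. Take $X$ from Lemma~\ref{lem:trace}. For $b=\langle j,s\rangle$ we define
\[\langle b,x\rangle\in Y_p:\iff\langle b,x\rangle\in X,\quad s\in T_j,\quad\text{and no }s'\in T_j\text{ has }s<s'\leq x.\]
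This is computable from $p$ and $C$.

Let $p$ be computable and let $c_0$ exist. Then $T_j$ is infinite exactly for $j>c_0$. The columns $\langle j,s\rangle$ with $j\leq c_0$ contribute only finitely many elements to $Y_p$, by Lemma~\ref{lem:trace}(1). For $j>c_0$ let $g\langle j,s\rangle$ be the least element of $T_j$ above $s$, and for $j\leq c_0$ let $g\langle j,s\rangle:=0$. Then $g$ is total and computable. For $b=\langle j,s\rangle$ with $j>c_0$, we have $\langle b,x\rangle\in Y_p$ if and only if $s\in T_j$, $x<g(b)$ and $\langle b,x\rangle\in X$. This is decidable by Lemma~\ref{lem:trace}(3). So $Y_p$ is computable.

Finally, $Y_p$ and $X$ agree on the column $b=\langle c_0,\max T_{c_0}\rangle$. Lemma~\ref{lem:trace}(2) gives $\K(Y_p)>b\geq c_0$.
\qed
\end{proof}

\begin{theorem}[G\"odel numbers from upper bounds]\label{thm:slogan}
If $A$ computes a DNC set $D\leqT\emptyset'$, then $\G\eqW^A\K_\geq$.
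\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:kucera} to a computable approximation of $D$ and the sets $V_k$ of splitting points. We obtain $D$-computable words $\alpha_k\prefix D$ with
\begin{equation}\label{eq:safe}
\alpha_k\prefix\delta_x\ \Longrightarrow\ x\notin V_k.
\end{equation}
Since $k\mapsto\alpha_k$ is computable relative to $\emptyset'$, the predicate
\[P(p,\langle i,n\rangle):\iff\varphi_i=p\ \text{ and }\ (\forall x\geq n)\ \alpha_i\prefix\delta_x\]
is $\Pi^0_2$. It has a witness for every computable $p$, because the $\delta_x$ converge to $D$. By Fact~\ref{fact:oracles}(3), $A$ computes a non-computable c.e.\ set. So Lemma~\ref{lem:witness} gives an $A$-computable map $p\mapsto Y_p$.

Given a computable $p$, we apply $\K_\geq$ to $Y_p$ and receive some $m\geq\K(Y_p)$. Then $P(p,\langle i,n\rangle)$ holds for some $i,n\leq m$. From $p|_m$ and $\alpha_0,\ldots,\alpha_m$ we build the following program, which uses no oracle. It first prints $p|_m$. Having produced a word $\tau$ of length $x\geq m$, it searches for $e\leq k\leq m$ such that
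\[\alpha_k\prefix\delta_x,\qquad\tau\prefix\varphi_e,\qquad\varphi_e(x)\text{ is defined},\]
and it appends $\varphi_e(x)$.

Assume inductively that $\tau=p|_x$. The search succeeds, since $e=k=i$ qualifies. Suppose that the pair that is found has $\varphi_e(x)\neq p(x)$. Then $x$ is the splitting point of $e$ and $i$, so $x\in V_{\max(k,i)}$. But both $\alpha_k$ and $\alpha_i$ are prefixes of $\delta_x$, which contradicts (\ref{eq:safe}). Hence the program computes $p$, and $\G\leqW^A\K_\geq$. The other reduction needs no oracle.
\qed
\end{proof}

Theorem~\ref{thm:main}(1), Proposition~\ref{prop:necessary} and Theorem~\ref{thm:slogan} give row~8, which completes the proof of Theorem~\ref{thm:table}. With Fact~\ref{fact:oracles}(4) we obtain the following consequences.

\begin{corollary}[Low, enumerable and typical oracles]\label{cor:examples}
\begin{enumerate}
\item There is a low $A$ with $\G_\geq\lW^A\K_\IN\lW^A\C_\IN\lW^A\K_\geq\eqW^A\G\lW^A\K$.
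\item For c.e.\ $A$ we have $\G\eqW^A\K_\geq$ if and only if $A$ is high, and $\G_\geq\leqW^A\K_\IN$ if and only if $\emptyset'\leqT A$.
\item Almost every $A$ is DNC and satisfies $\C_\IN\lW^A\K_\geq\lW^A\G$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take a low DNC set $A\leqtt\emptyset'$. It is neither computable nor high, so the statement can be read off Theorem~\ref{thm:table}. For (2), use rows 7--8 and the fact that a c.e.\ DNC set computes $\emptyset'$ and is thus high. For (3), almost every $A$ is DNC and satisfies $\G\not\leqW^A\K_\geq$. Such an $A$ is neither computable nor high, so rows 2 and~4 apply.
\qed
\end{proof}

\section{Conclusions}

The halting problem plays three different roles in Theorem~\ref{thm:brattka}. The lower bounds use only that it is non-computable, the upper bounds use only that it is high, and the computability of $\G_\geq$ uses its full strength. None of these requirements can be weakened, and none depends on the G\"odel numbering.

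The equivalence of $\G$ and $\K_\geq$ behaves differently. We have characterized its oracles below the halting problem. For arbitrary oracles we have proved only two implications: it is sufficient to be high or to compute a DNC set below $\emptyset'$, and it is necessary to be high or DNC. By Corollary~\ref{cor:examples}(3), the latter condition is not sufficient. The following question remains open.

\begin{problem}
Which oracles $A\not\leqT\emptyset'$ satisfy $\G\eqW^A\K_\geq$?
\end{problem}

\end{document}
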